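# A short proof of the formation of internal wave attractors in a two-dimensional aquarium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyatlov, Wang and Zworski proved that periodically forced internal waves in a planar domain with a Morse–Smale chess billiard develop a conormal singularity along the closed billiard trajectories. They also proved the corresponding limiting absorption principle. We give a short, self-contained proof of both theorems. The profile is constructed directly at real frequency, from one integral equation with a smooth kernel. A Fourier transform in the frequency then gives an exact formula for the evolution. The proof also yields rates of convergence and allows forcing that does not vanish near the boundary.

## 1. Introduction

### 1.1. The theorems

Let $\Omega\subset\mathbb R^2$ be a bounded, simply connected open set with $C^\infty$ boundary. Let $\theta$ be a positively oriented coordinate on $\partial\Omega$. For $0<\lambda<1$ consider

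$$
\mathcal Lu:=(\partial_t^2\Delta+\partial_{x_2}^2)u=f(x)\cos\lambda t,\qquad u|_{\partial\Omega}=0,\qquad u|_{t=0}=\partial_tu|_{t=0}=0. \tag{1}
$$

Give $H^1_0(\Omega)$ the inner product $\int\nabla v\cdot\nabla\bar w$. Give $H^{-1}(\Omega)$ the inner product that makes the Dirichlet Laplacian $\Delta_\Omega:H^1_0\to H^{-1}$ unitary. The operator $\widetilde P=\Delta_\Omega^{-1}\partial_{x_2}^2$ on $H^1_0$ satisfies $\langle\widetilde Pv,w\rangle=\int\partial_{x_2}v\,\partial_{x_2}\bar w$. It is therefore self-adjoint, with $0\le\widetilde P\le1$, and it is unitarily equivalent to $P=\partial_{x_2}^2\Delta_\Omega^{-1}$ on $H^{-1}$. Problem (1) is the equation $u''+\widetilde Pu=\cos(\lambda t)\Delta_\Omega^{-1}f$, which has a unique solution in $C^2(\mathbb R;H^1_0)$.

For $0<\omega<1$ put

$$
\ell^\pm_\omega(x)=\pm\frac{x_1}{\omega}+\frac{x_2}{\sqrt{1-\omega^2}},\qquad P(\omega):=\partial_{x_2}^2-\omega^2\Delta=4\,\partial_{\ell^+}\partial_{\ell^-}.
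$$

Suppose that each of $\ell_\omega^\pm|_{\partial\Omega}$ has exactly two critical points, both nondegenerate. Let $\gamma^\pm$ be the involution of $\partial\Omega$ that exchanges points with the same value of $\ell^\pm_\omega$. The *chess billiard map* is $b=\gamma^+\circ\gamma^-$. We call $\omega$ *Morse–Smale* if, in addition, the set $\Sigma$ of periodic points of $b$ is nonempty and $(b^n)'\ne1$ on $\Sigma$, where $n$ is the common minimal period.

In that case $\Sigma$ splits into the attracting points $\Sigma^+$ and the repelling points $\Sigma^-$. Since $\gamma^\pm b\gamma^\pm=b^{-1}$, both involutions exchange $\Sigma^+$ and $\Sigma^-$. In particular, $\Sigma$ contains no critical point of $\ell^\pm_\omega|_{\partial\Omega}$. For $p\in\Sigma^+$ and $\sigma\in\{+,-\}$ put

$$
\phi_{p,\sigma}(x,\omega)=\frac{\ell^\sigma_\omega(x-p)}{\partial_\theta\ell^\sigma_\omega(p)},\qquad
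\Lambda^\pm(\omega)=\bigcup_{p,\sigma}\big\{(x,\tau\,d_x\phi_{p,\sigma}):x\in\Omega,\ \phi_{p,\sigma}=0,\ \pm\tau>0\big\}.
$$

The chords $\{\phi_{p,\sigma}=0\}\cap\overline\Omega$ make up the closed billiard trajectories. The sets $\Lambda^\pm$ are the Lagrangians of [DWZ], with each chord labelled by its attracting endpoint.

A distribution belongs to $I^m(\overline\Omega,\Lambda^\pm(\omega))$ if, near each point of $\overline\Omega$, it is the restriction to $\Omega$ of a smooth function plus a finite sum of integrals

$$
\int_0^\infty e^{\pm i\tau\phi_{p,\sigma}(x,\omega)}a(x,\tau)\,d\tau,\qquad|\partial_x^\alpha\partial_\tau^ka|\le C_{\alpha k}\langle\tau\rangle^{m-k}.
$$

This is the conormal class of [DWZ, §3.2]; see [H, §18.2]. Its elements have wave front set in $\Lambda^\pm(\omega)$ and are smooth off the closed trajectories.

Throughout the paper, $s\ge0$ and $\beta>0$ are arbitrary numbers with $s+\beta<\frac12$.

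**Theorem 1.** *Let $\lambda$ be Morse–Smale and $f\in C^\infty(\overline\Omega;\mathbb R)$. The solution of (1) has the form*

$$
u(t)=\operatorname{Re}(e^{i\lambda t}u^+)+r(t)+e(t),
$$

*where $u^+\in I^{-1}(\overline\Omega,\Lambda^+(\lambda))\cap H^{\frac12-}(\Omega)$, $u^+|_{\partial\Omega}=0$, and for $t\ge0$*

$$
\|r(t)\|_{H^1_0(\Omega)}\le C,\qquad\|e(t)\|_{H^s(\Omega)}\le C_{s,\beta}\langle t\rangle^{-\beta}.
$$

**Theorem 2.** *Let $\mathcal J\subset(0,1)$ be an open interval of Morse–Smale frequencies, and let $f\in C^\infty(\overline\Omega)$. For $\omega\in\mathcal J$ there are $u^\pm(\omega)\in I^{-1}(\overline\Omega,\Lambda^\pm(\omega))$ such that, locally uniformly in $\omega$ as $\varepsilon\to0+$,*

$$
\big\|\Delta_\Omega^{-1}\big(P-(\omega\mp i\varepsilon)^2\big)^{-1}f-u^\pm(\omega)\big\|_{H^s(\Omega)}=O(\varepsilon^\beta).
$$

*In particular, the limits $(P-\omega^2\pm i0)^{-1}f=\Delta u^\pm(\omega)$ exist in $\mathcal D'(\Omega)$ and lie in $I^1(\overline\Omega,\Lambda^\pm(\omega))\cap H^{-\frac32-}(\Omega)$. The spectrum of $P$ in $\{\omega^2:\omega\in\mathcal J\}$ is purely absolutely continuous. The profile in Theorem 1 is $u^+(\lambda)$.*

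### 1.2. Previous work

For $f\in C_c^\infty(\Omega)$, and without the rates, these are the two main theorems of Dyatlov, Wang and Zworski [DWZ]. Models without boundary had been treated by Colin de Verdière and Saint-Raymond [CS] and by Dyatlov and Zworski [DZ].

To my knowledge, [DWZ] contains the only previous proof. It studies the elliptic problem at complex frequency, uniformly as that problem becomes hyperbolic. This requires:

- a microlocal description of boundary layer potentials, including at characteristic points;
- escape functions and estimates in Sobolev spaces of variable order;
- a uniqueness theorem, and compactness arguments for all derivatives in the frequency;
- a stationary phase analysis of Stone's formula.

For analytic boundaries, Jézéquel and Wang [JW] introduced a complex deformation method. Their invertibility proof relies on the uniqueness result of [DWZ].

Direct constructions at real frequency are known in two other settings. Colin de Verdière and Li [CL] treat Diophantine rotation numbers, where the stationary solution is smooth. Li, Wang and Wunsch [LWW] construct outgoing stationary solutions in a channel, using Fourier projections and a flux argument.

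### 1.3. What is new

The main contribution is the proof, which has two parts.

1. We construct a solution $u_\omega$ of $P(\omega)u_\omega=f$ for real $\omega$, with one-sided singularities. The only non-explicit step is the inversion of $1+K$, where $K$ has a smooth kernel on a finite union of circles. Regularity in $\omega$ comes with the construction.

2. We take the Fourier transform of $u_\omega$ in $\omega$. The closed trajectories move with nonzero speed as $\omega$ varies, so the one-sided singularity becomes rapid decay as $t\to-\infty$. Both theorems follow from this wave packet by short computations.

No layer potentials, pseudodifferential operators or escape functions appear. The only resolvent estimate used is the trivial one for a self-adjoint operator. The rates, the convergence in $H^s$ in Theorem 2, and the larger class of $f$ go beyond the statements in [DWZ].

Several ingredients are borrowed, and all of these are proved below.

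- The reduction to the boundary goes back to John [J], and we use it as in [CL].
- Lemma 1 is [DWZ, Lemma 8.2]. The linearizing coordinate is Sternberg's [S]. It is combined with a flux identity in [DWZ, §6] to prove uniqueness.
- Annuli attached to hyperbolic periodic points appear in the theory of complex rotation numbers [BG].
- Lemma 3 adapts the classical treatment of Riemann–Hilbert problems with a shift, due to Haseman and Kveselava (see [L]). Compare also [LWW].
- Superposing real-frequency solutions is a classical device for this equation; see for example [T].

Apart from textbook analysis, we quote only Whitney's theorem [W]: *a smooth function of $(\vartheta,\omega)$ that is even in $\vartheta$ is a smooth function of $(\vartheta^2,\omega)$.*

## 2. The closed trajectories move with the frequency

From now on $\lambda$ is Morse–Smale and $\omega$ ranges over a small open interval $J\ni\lambda$. "Smooth" includes joint smoothness in $\omega$, and a "constant" function may depend on $\omega$. We often omit $\omega$ from the notation.

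By the Morse lemma with a parameter, near each critical point $\ell^\pm_\omega|_{\partial\Omega}$ equals $c(\omega)+\vartheta^2$ or $c(\omega)-\vartheta^2$, for a smooth local coordinate $\vartheta$. There $\gamma^\pm$ is the map $\vartheta\mapsto-\vartheta$. So the $\gamma^\pm$ are smooth and reverse orientation. A level line of $\ell^\pm$ through a noncritical boundary point meets $\partial\Omega$ exactly twice, transversally, and hence meets $\overline\Omega$ in a chord.

Put $B=b^n$, so that $\Sigma$ is the set of fixed points of $B$. Hyperbolicity implies that $\Sigma$ is finite and that attracting and repelling points alternate. By the implicit function theorem this picture persists for $\omega\in J$, and the points $p(\omega)\in\Sigma$ move smoothly.

**Lemma 1.** *If $x\in\overline\Omega$ and $\phi_{p,\sigma}(x,\omega)=0$, then $\partial_\omega\phi_{p,\sigma}(x,\omega)<0$.*

*Proof.* Let $x\in\Sigma$ and $y=\gamma^\pm(x)$, and let $X$ be the tangent vector $\partial_\theta$ at $y$. The vector $x-y$ points into $\Omega$ at $y$, and $\ell^\pm(x-y)=0$. Since $d\ell^+\wedge d\ell^-$ is positively oriented,

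$$
0<(d\ell^+\wedge d\ell^-)(X,x-y)=\pm\,\ell^\pm(X)\,\ell^\mp(x-y).
$$

A direct computation gives $2\omega(1-\omega^2)\,\partial_\omega\ell^\pm=(2\omega^2-1)\ell^\pm+\ell^\mp$. Differentiating $\ell^\pm_\omega(\gamma^\pm(x)-x)=0$ in $\omega$, with $x$ fixed, we get

$$
\ell^\pm(X)\,\partial_\omega\gamma^\pm(x)=\frac{\ell^\mp(x-y)}{2\omega(1-\omega^2)}.
$$

Hence $\pm\partial_\omega\gamma^\pm>0$ on $\Sigma$. As $\partial_\theta\gamma^+<0$, the chain rule gives $\partial_\omega b>0$ on $\Sigma$, and then $\partial_\omega B>0$ on $\Sigma$. A fixed point of $B$ moves with velocity $\partial_\omega B/(1-B')$. So attracting points move in the positive direction and repelling points in the negative direction.

Now let $\phi=\phi_{p,\sigma}$. It vanishes at $p(\omega)\in\Sigma^+$ and at $q(\omega)=\gamma^\sigma(p(\omega))\in\Sigma^-$. Moreover $\partial_\theta\phi(p)=1$, and $\partial_\theta\phi(q)<0$ because $\phi\circ\gamma^\sigma=\phi$. Therefore

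$$
\partial_\omega\phi(p)=-p'(\omega)<0,\qquad\partial_\omega\phi(q)=-\partial_\theta\phi(q)\,q'(\omega)<0.
$$

Since $\partial_\omega\phi$ is affine in $x$, it is negative on the whole chord $[p,q]$. ∎

## 3. One-sided singularities

Let $x$ range over an open subset of $\mathbb R$ or $\mathbb R^2$. An *amplitude* is a smooth function $a(x,\omega,\tau)$ that vanishes for $\tau\le0$ and satisfies, locally uniformly in $(x,\omega)$,

$$
|\partial_x^\alpha\partial_\omega^j\partial_\tau^ka|\le C_{\alpha jk}\langle\tau\rangle^{-1-k}\log^j(2+|\tau|). \tag{2}
$$

Let $\phi(x,\omega)$ be smooth and real, with $d_x\phi\ne0$. We write $v\in\mathcal I(\phi)$ if locally, for some amplitude $a$,

$$
v=\int_0^\infty e^{i\tau\phi(x,\omega)}a(x,\omega,\tau)\,d\tau+\text{a smooth function}.
$$

Integration by parts on $\tau\ge1/|\phi|$ shows that the improper integral converges and is smooth where $\phi\neq0$. It also shows that the partial integrals are uniformly $O(1+|\log|\phi||)$. Thus $v$ is a locally integrable function, and dominated convergence lets us integrate in $x$ or $\omega$ under the integral sign whenever this bound is integrable.

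The vector space $\mathcal I(\phi)$ has two invariance properties.

- It does not change when $\phi$ is multiplied by a positive smooth function, as one sees by rescaling $\tau$.
- Substituting a smooth $\omega$-dependent submersion for $x$ maps it into the space of the substituted phase.

Below, logarithms and powers of $y$ are taken with $0\le\arg y\le\pi$. For $L>0$, the map $y\mapsto y^{2\pi i/L}$ identifies $\{\operatorname{Im}y\ge0,\ y\ne0\}$, modulo $y\sim e^Ly$, with the annulus

$$
A(L)=\{e^{-2\pi^2/L}\le|Z|\le1\}.
$$

This map is holomorphic, so increasing real $y$ corresponds to the boundary orientation of $A(L)$.

**Lemma 2.** *Let $L(\omega)>0$ and $c(\omega)$ be smooth. Let $F(Z,\omega)$ be smooth for $Z\in A(L(\omega))$ and holomorphic in $Z$ in the interior. Then*

$$
v(y,\omega)=c\log y+F(y^{2\pi i/L},\omega),\qquad y\in\mathbb R\setminus0,
$$

*belongs to $\mathcal I(y)$.*

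*Proof.* We have $|\partial_\omega^j(y\partial_y)^kv|\le C_{jk}(1+|\log|y||)^{j+1}$. Take $\chi_0\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. The Fourier transform of $\chi_0v$ in $y$ is smooth in $(\tau,\omega)$. That of $(1-\chi_0)v$ is smooth for $\tau\ne0$, by integration by parts. So $\hat v(\tau,\omega)$ is smooth for $\tau\neq0$.

The function $v$ extends holomorphically to the upper half-plane, where it is $O(1+|\log|y||)$. By Cauchy's theorem, $\hat v=0$ for $\tau<0$.

Since $v(e^Ly)=v(y)+cL$, the function $\tau\hat v(\tau)$ on $\tau>0$ is invariant under $\tau\mapsto e^L\tau$. Thus

$$
\hat v(\tau,\omega)=\tau^{-1}a_0(L^{-1}\log\tau,\omega),\qquad\tau>0,
$$

with $a_0$ smooth and $1$-periodic in its first variable. It follows that $a=(1-\chi_0(\tau))\hat v/2\pi$ is an amplitude. The difference $v-\int_0^\infty e^{i\tau y}a\,d\tau$ is the convolution of $v$ with a Schwartz function of $y$, so it is smooth. ∎

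## 4. A gluing lemma

Consider finitely many annuli $A_p=\{\varrho_p\le|Z|\le1\}$, with $0<\varrho_p<1$. Suppose that all their boundary circles are identified in pairs by diffeomorphisms that reverse the boundary orientations, and that paired circles belong to different annuli. Call the resulting circles *seams*, and let $M$ be their disjoint union.

**Lemma 3.** *For every $\Psi\in C^\infty(M)$ there are $F_p\in C^\infty(A_p)$, holomorphic in the interior, such that $F_p+F_q-\Psi$ is constant on each seam, where $A_p$ and $A_q$ are the annuli adjoining that seam. If the radii, the identifications and $\Psi$ depend smoothly on $\omega$, then the $F_p$ can be chosen smooth in $(Z,\omega)$.*

*Proof.* For a seam $\Gamma\subset\partial A_p$, let $Z_{p,\Gamma}$ be whichever of the coordinates $Z$ and $\varrho_p/Z$ makes $\Gamma$ the unit circle. In this coordinate the boundary orientation of $\Gamma$ is counterclockwise. For $\psi\in C^\infty(M)$ expand $\psi|_\Gamma=\sum_{k\in\mathbb Z}c_kZ_{p,\Gamma}^k$, and put

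$$
\Pi_{p,\Gamma}\psi=\sum_{k\ge0}c_kZ_{p,\Gamma}^k,\qquad F_p=\sum_{\Gamma\subset\partial A_p}\Pi_{p,\Gamma}\psi,\qquad(T\psi)|_\Gamma=(F_p+F_q)|_\Gamma .
$$

The function $\Pi_{p,\Gamma}\psi$ is the Cauchy integral of $\psi|_\Gamma$. It is smooth on $A_p$ and holomorphic in the interior. The operator $T$ preserves the finite-dimensional space $\mathcal N$ of locally constant functions on $M$. We must solve $T\psi=\Psi$ modulo $\mathcal N$.

*The operator $K=T-1$ has a smooth kernel.* Orient $\Gamma$ as part of $\partial A_p$, and abbreviate $Z_p=Z_{p,\Gamma}$ and $Z_q=Z_{q,\Gamma}$. For $x\in\Gamma$, Plemelj's formula reads

$$
\Pi_{p,\Gamma}\psi(x)=\frac12\psi(x)+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\Gamma\frac{\psi(x')\,dZ_p(x')}{Z_p(x')-Z_p(x)}.
$$

The same formula holds for $q$ with a minus sign before the integral, since the orientation is reversed. Adding the two gives

$$
(\Pi_{p,\Gamma}+\Pi_{q,\Gamma})\psi(x)=\psi(x)+\frac1{2\pi i}\int_\Gamma\psi(x')\,d_{x'}\log\frac{Z_p(x')-Z_p(x)}{Z_q(x')-Z_q(x)}.
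$$

The numerator and denominator vanish only on the diagonal, and exactly to first order. Their quotient is therefore smooth and nowhere zero on $\Gamma\times\Gamma$, so this kernel is smooth. The other two terms of $(T\psi)|_\Gamma$ are Cauchy integrals over a unit circle, evaluated on a circle of radius $\varrho_p$ or $\varrho_q$. Their kernels are smooth as well.

*The operator $T$ is injective modulo $\mathcal N$.* Suppose that $\psi$ is continuous and $(1+K)\psi\in\mathcal N$. Then $\psi$ is smooth. With $\Gamma$ oriented as part of $\partial A_p$, define

$$
Q_{p,\Gamma}(\psi)=\frac1{2i}\int_\Gamma\bar\psi\,d\psi=\pi\sum_kk|c_k|^2.
$$

This form is unchanged if we add a constant to its argument or change the argument's sign. Also $Q_{q,\Gamma}=-Q_{p,\Gamma}$. Since $F_p+F_q$ is constant on each seam, Stokes' theorem gives

$$
\sum_p\int_{A_p}|F_p'|^2=\sum_\Gamma\big(Q_{p,\Gamma}(F_p)+Q_{q,\Gamma}(F_q)\big)=0.
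$$

So every $F_p$ is constant. Its two summands are power series in $Z$ and in $\varrho_p/Z$ respectively, so each of them is constant.

Thus $\psi|_\Gamma$ has no positive Fourier modes in either of the coordinates $Z_p$, $Z_q$. The numbers $Q_{p,\Gamma}(\psi)$ and $Q_{q,\Gamma}(\psi)$ are then both nonpositive, and their sum is zero. Hence the negative modes vanish too, and $\psi\in\mathcal N$.

*Conclusion.* By the Fredholm alternative, $1+K$ is invertible on $C^k(M)/\mathcal N$ for every $k$. This gives a smooth solution $\psi$.

When there is a parameter, parametrize each seam by one of its two coordinates, so that $M$ does not depend on $\omega$. The kernel of $K$ is smooth in $\omega$, hence so is $(1+K)^{-1}$ on each $C^k(M)/\mathcal N$. The solution with mean zero on every seam is therefore smooth on $M\times J$. Its Fourier coefficients and all their $\omega$-derivatives decay rapidly, so the $F_p$ are smooth. ∎

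## 5. The stationary solution

Call a function of $(\theta,\omega)$ *outgoing* if it is smooth off $\Sigma$ and belongs to $\mathcal I(\pm(\theta-p(\omega)))$ near each $p\in\Sigma^\pm$. The involutions $\gamma^\pm$ reverse orientation and exchange $\Sigma^+$ with $\Sigma^-$. So composition with either involution preserves outgoing functions.

**Proposition 4.** *Every smooth function $h$ on $\partial\Omega\times J$ can be written as $h=w_++w_-$, where the $w_\pm$ are outgoing and $w_\pm\circ\gamma^\pm=w_\pm$.*

*Proof.* Put $g=h\circ\gamma^--h$. We solve $v\circ B-v=g$ around each fixed point, glue the solutions modulo constants, and then symmetrize.

*Step 1: local solutions.* For $p\in\Sigma$, let $D_p$ be the union of $\{p\}$ and the two adjacent arcs of $\partial\Omega\setminus\Sigma$.

Suppose first that $p\in\Sigma^+$, and use $\theta-p(\omega)$ as the coordinate on $D_p$. Locally uniformly on $D_p$, the iterates $B^k$ eventually lie in a neighbourhood of $0$ on which $0<B'\le c<1$. So $B^k\to0$ exponentially. The same holds for every derivative $\partial^\alpha B^k$ in $(\theta,\omega)$, by induction on $|\alpha|$. Indeed, the chain rule gives

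$$
\partial^\alpha B^{k+1}=B'(B^k)\,\partial^\alpha B^k+R_k .
$$

Each term of $R_k$ is either a bounded multiple of a lower order derivative of $B^k$, or is $(\partial_\omega^jB)(B^k)$. The latter is $O(|B^k|)$ because $B(0,\omega)=0$. For $p\in\Sigma^-$ the same argument applies to $B^{-1}$.

Consequently, for any smooth $\varphi$, the function

$$
S_p\varphi=\begin{cases}-\sum_{k\ge0}\big(\varphi\circ B^k-\varphi(p)\big),&p\in\Sigma^+,\\[2pt] \ \ \,\sum_{k\ge1}\big(\varphi\circ B^{-k}-\varphi(p)\big),&p\in\Sigma^-,\end{cases}
$$

is smooth on $D_p$ and satisfies $(S_p\varphi)\circ B-S_p\varphi=\varphi-\varphi(p)$. For $p\in\Sigma^\pm$ define

$$
y_p(\theta)=\pm\int_p^\theta\exp(-S_p\log B').
$$

Then $(y_p\circ B)'=B'(p)\,y_p'$, so $y_p\circ B=B'(p)\,y_p$. Since $B(D_p)=D_p$, it follows that $y_p$ is a diffeomorphism of $D_p$ onto $\mathbb R$. By our choice of sign, being outgoing near $p$ means belonging to $\mathcal I(y_p)$.

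The function

$$
v_p^0=S_pg+\frac{g(p)}{\log B'(p)}\log y_p
$$

solves $v\circ B-v=g$ on $D_p\setminus\{p\}$.

*Step 2: gluing.* Let $L_p=|\log B'(p)|$ and $A_p=A(L_p)$. The map $y_p^{2\pi i/L_p}$ identifies the orbit spaces $I/B$ of the two arcs $I$ adjacent to $p$ with the two boundary circles of $A_p$. The boundary orientation is that of increasing $y_p$. It therefore agrees with the orientation of $\partial\Omega$ if $p\in\Sigma^+$, and is opposite to it if $p\in\Sigma^-$.

Each arc $I$ has one endpoint $p\in\Sigma^+$ and one endpoint $q\in\Sigma^-$. So the circles $I/B$ are seams in the sense of §4. The function $\Psi=v_q^0-v_p^0$ is smooth and $B$-invariant on $I$, so it is a smooth function on the seam. Take the $F_p$ given by Lemma 3 and put

$$
v_p=v_p^0\pm F_p\big(y_p^{2\pi i/L_p}\big),\qquad p\in\Sigma^\pm.
$$

These functions still solve $v_p\circ B-v_p=g$, and they are outgoing by Lemma 2. On each arc, $v_p-v_q=F_p+F_q-\Psi$ is constant. Hence the distributional differentials $dv_p$, taken in $\theta$, patch together to a $1$-form $\xi$ on $\partial\Omega$ with $B^*\xi-\xi=dg$.

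*Step 3: symmetrization.* The form $\eta=\sum_{j=0}^{n-1}(b^j)^*\xi$ satisfies $b^*\eta-\eta=dg$, that is,

$$
(\gamma^-)^*(\gamma^+)^*\eta=\eta+dg.
$$

Applying $(\gamma^-)^*$ and using $g\circ\gamma^-=-g$ gives $(\gamma^-)^*\eta=(\gamma^+)^*\eta+dg$. So $\zeta=\frac12\big(\eta+(\gamma^+)^*\eta\big)$ satisfies

$$
(\gamma^+)^*\zeta=\zeta,\qquad(\gamma^-)^*\zeta=\zeta+dg. \tag{3}
$$

Since $\gamma^+$ reverses orientation, the first identity gives $\int_{\partial\Omega}\zeta=0$. Let $w_+$ be the primitive of $\zeta$ that vanishes at a chosen critical point of $\ell^+|_{\partial\Omega}$. It is outgoing, because $\zeta$ is locally the differential of an outgoing function.

Put $w_-=h-w_+$. By (3), both functions $w_\pm\circ\gamma^\pm-w_\pm$ have zero differential. They vanish at the fixed points of $\gamma^\pm$, so they vanish identically. ∎

**Proposition 5.** *For $f\in C^\infty(\overline\Omega)$ there is a family $u_\omega$, $\omega\in J$, with*

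$$
P(\omega)u_\omega=f,\qquad u_\omega|_{\partial\Omega}=0,
$$

*which near each point of $\overline\Omega\times J$ is the restriction of a finite sum of elements of the spaces $\mathcal I(\phi_{p,\sigma})$. In particular $u_\omega\in I^{-1}(\overline\Omega,\Lambda^+(\omega))$.*

*Proof.* Extend $f$ smoothly to $\mathbb R^2$. Integrating $f/4$ once in $\ell^+$ and once in $\ell^-$, each time from $0$, gives a smooth function $u^0(x,\omega)$ with $P(\omega)u^0=f$. Apply Proposition 4 to $h=u^0|_{\partial\Omega}$.

Since $w_\pm$ is $\gamma^\pm$-invariant, $w_\pm=W_\pm(\ell^\pm_\omega,\omega)$ for a function $W_\pm$ on the interval $\ell^\pm_\omega(\overline\Omega)$. Near a critical point, $w_\pm$ is smooth and even in the Morse coordinate $\vartheta$. By Whitney's theorem, $W_\pm$ extends smoothly across the endpoints of the interval.

Away from the critical points, $\ell^\pm$ is a local coordinate on $\partial\Omega$. So $W_\pm$ is smooth except at the points of $\ell^\pm(\Sigma)=\ell^\pm(\Sigma^+)$. On $\partial\Omega$ near $p\in\Sigma^+$, the function $\phi_{p,\pm}$ is a positive multiple of $\theta-p$, and $\phi_{p,\pm}$ depends on $x$ only through $\ell^\pm$. Hence $W_\pm(\ell^\pm_\omega(x),\omega)$ belongs to $\mathcal I(\phi_{p,\pm})$ near the whole closed chord through $p$. Put

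$$
u_\omega(x)=u^0(x,\omega)-W_+(\ell^+_\omega(x),\omega)-W_-(\ell^-_\omega(x),\omega).
$$

Then $P(\omega)u_\omega=f$, and $u_\omega=h-w_+-w_-=0$ on $\partial\Omega\setminus\Sigma$. The $W_\pm$ are integrable and the chords are transversal to $\partial\Omega$, so the distributional trace is also zero. The last assertion is (2) with $j=0$. ∎

## 6. The wave packet

Take a real $\chi\in C_c^\infty(J)$ equal to $1$ near $\lambda$, and define

$$
U(t,x)=\frac1{2\pi}\int e^{i\omega t}\chi(\omega)u_\omega(x)\,d\omega,\qquad\check\chi(t)=\frac1{2\pi}\int e^{i\omega t}\chi(\omega)\,d\omega.
$$

**Proposition 6.** *If the support of $\chi$ is small enough, the following hold.*

*(a) We have $U\in C^\infty(\mathbb R\times\overline\Omega)$, $U|_{\partial\Omega}=0$ and $\mathcal LU=\check\chi(t)f$. Uniformly on $\overline\Omega$, every derivative of $U$ is polynomially bounded in $t$ and is $O(|t|^{-\infty})$ as $t\to-\infty$.*

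*(b) For every bounded measurable $m$, the improper integral $\int_{\mathbb R}m(t)U(t)\,dt$ converges in $H^s(\Omega)$, and*

$$
\Big\|\int_{\mathbb R}m(t)U(t)\,dt\Big\|_{H^s(\Omega)}\le C\,\big\|\langle t\rangle^{-\frac12-\beta}m\big\|_{L^2(\mathbb R)}. \tag{4}
$$

*(c) For $\omega\in J$, $\int_{\mathbb R}e^{-i\omega t}U(t)\,dt=\chi(\omega)u_\omega$.*

*Proof.* Let $x_0\in\overline\Omega$ and $\phi_{p,\sigma}(x_0,\lambda)=0$. By Lemma 1 and the implicit function theorem, near $(x_0,\lambda)$ the phase $\phi_{p,\sigma}$ is a **positive** multiple of $\mu(x)-\omega$, where $\mu$ is smooth and $d\mu\ne0$.

Use a partition of unity in $x$, and take $\operatorname{supp}\chi$ small. Then on $\overline\Omega$ the function $\chi(\omega)u_\omega(x)$ equals an element of $C_c^\infty(\mathbb R^2\times J)$ plus finitely many terms

$$
\int_0^\infty e^{i\tau(\mu(x)-\omega)}a(x,\omega,\tau)\,d\tau. \tag{5}
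$$

Each amplitude is supported in a fixed compact set of $(x,\omega)$, and $\mu$ is the first coordinate of a chart containing its $x$-support.

(a) For each fixed $x$, the terms (5) have at worst logarithmic singularities in $\omega$. So $U$ is defined pointwise and vanishes on $\partial\Omega$. Fubini's theorem gives $\mathcal LU=\check\chi f$ in the sense of distributions.

The smooth term contributes to $U$ a Schwartz function of $t$ with values in $C^\infty(\overline\Omega)$. It satisfies the bounds in (a) and (b). A term (5) contributes $e^{it\mu(x)}G(x,t)$, where, after translating $\omega$ by $\mu(x)$,

$$
G(x,t)=\frac1{2\pi}\int_0^\infty\!\!\int_{\mathbb R}e^{i\omega(t-\tau)}a(x,\mu(x)+\omega,\tau)\,d\omega\,d\tau .
$$

Integrate by parts in $\omega$ and use (2). For all large $N$ and all $0<\delta<1$ this gives

$$
|\partial_x^\alpha\partial_t^jG(x,t)|\le C\int_0^\infty\langle t-\tau\rangle^{-N}\langle\tau\rangle^{\delta-1}\,d\tau\le\begin{cases}C\langle t\rangle^{\delta-1},&t\in\mathbb R,\\ C\langle t\rangle^{1-N},&t\le0.\end{cases} \tag{6}
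$$

This proves (a).

(b) Assume first that $m$ has compact support. Work in the chart with first coordinate $\mu$, and take $\delta=\frac12-s-\beta$. By (6), the spatial Fourier transform of $G$ satisfies $|\widehat G(\xi,t)|\le C\langle\xi\rangle^{-5}\langle t\rangle^{\delta-1}$.

The Fourier transform of $\int m(t)e^{it\mu}G\,dt$ is $\int m(t)\widehat G(\xi_1-t,\xi_2,t)\,dt$. Since $\langle\xi\rangle^s\le C\langle t\rangle^s\langle(\xi_1-t,\xi_2)\rangle$, we have

$$
\langle\xi\rangle^s\Big|\int m(t)\widehat G(\xi_1-t,\xi_2,t)\,dt\Big|\le C\langle\xi_2\rangle^{-2}\int\langle\xi_1-t\rangle^{-2}\langle t\rangle^{-\frac12-\beta}|m(t)|\,dt.
$$

Young's inequality gives (4). For general bounded $m$, apply (4) to truncations of $m$ and use $\langle t\rangle^{-\frac12-\beta}\in L^2$.

(c) Suppose $x$ is not on a closed trajectory at frequency $\omega$. Then the integrable function $\omega'\mapsto\chi(\omega')u_{\omega'}(x)$ is smooth near $\omega$. By pointwise Fourier inversion, $\int_{-R}^Re^{-i\omega t}U(t,x)\,dt\to\chi(\omega)u_\omega(x)$ as $R\to\infty$. This holds for almost every $x$, so it identifies the limit given by (b). ∎

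## 7. Proofs of the theorems

### Proof of Theorem 1

Put

$$
V(t)=\int_0^\infty e^{i\lambda t'}U(t-t')\,dt'=e^{i\lambda t}\int_{-\infty}^te^{-i\lambda t'}U(t')\,dt'.
$$

By Proposition 6(a), $V$ is smooth on $\mathbb R\times\overline\Omega$, vanishes on $\partial\Omega$, and decays rapidly in $C^\infty(\overline\Omega)$ as $t\to-\infty$. It solves

$$
\mathcal LV=e^{i\lambda t}\kappa(t)f,\qquad\kappa(t)=\int_{-\infty}^te^{-i\lambda t'}\check\chi(t')\,dt'.
$$

Since $\chi$ is real, $\overline{\check\chi(t)}=\check\chi(-t)$. Therefore $\kappa(t)+\overline{\kappa(-t)}=\chi(\lambda)=1$. The operator $\mathcal L$ is real and commutes with $t\mapsto-t$, and $f$ is real. Hence

$$
\mathcal L\operatorname{Re}\big(V(t)+V(-t)\big)=\operatorname{Re}\Big[e^{i\lambda t}\big(\kappa(t)+\overline{\kappa(-t)}\big)\Big]f=f\cos\lambda t.
$$

This solution is even in $t$, so its initial velocity is zero. Correcting its initial value gives the exact formula

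$$
u(t)=\operatorname{Re}\Big[V(t)+V(-t)-2\cos\big(t\sqrt{\widetilde P}\,\big)V(0)\Big].
$$

Now set $u^+=u_\lambda$ and

$$
r(t)=\operatorname{Re}\Big[V(-t)-2\cos\big(t\sqrt{\widetilde P}\,\big)V(0)\Big],\qquad e(t)=-\operatorname{Re}\Big[e^{i\lambda t}\int_t^\infty e^{-i\lambda t'}U(t')\,dt'\Big].
$$

By Proposition 6(c), $u(t)=\operatorname{Re}(e^{i\lambda t}u^+)+r(t)+e(t)$.

The term $r(t)$ is bounded in $H^1_0$ for $t\ge0$, because $V(-t)$ decays and the cosine has operator norm at most $1$. Estimate (4), with $|m|=\mathbf 1_{(t,\infty)}$, gives $\|e(t)\|_{H^s}\le C\langle t\rangle^{-\beta}$. Proposition 6(b) and (c) give $u^+\in H^s$ for every $s<\frac12$. The other properties of $u^+$ are in Proposition 5. ∎

### Proof of Theorem 2

Fix $\lambda\in\mathcal J$. It suffices to treat $\omega$ in an open neighbourhood of $\lambda$ on which $\chi=1$. All estimates below are uniform in such $\omega$. Let $z=\omega-i\varepsilon$ with $0<\varepsilon\le1$, and put

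$$
Y=\int_{-1/\varepsilon}^\infty e^{-izt}U(t)\,dt.
$$

By Proposition 6(a), $Y\in C^\infty(\overline\Omega)\cap H^1_0(\Omega)$. Multiply $\mathcal LU=\check\chi f$ by $e^{-izt}$ and integrate by parts twice. The boundary terms at $t=-1/\varepsilon$ are $O(\varepsilon^\infty)$, so with $P(z)=\partial_{x_2}^2-z^2\Delta$,

$$
P(z)Y=f\int_{-1/\varepsilon}^\infty e^{-izt}\check\chi(t)\,dt+O_{H^{-1}}(\varepsilon^\infty).
$$

For $t\ge-1/\varepsilon$ we have $|e^{-\varepsilon t}-1+\varepsilon t|\le C\varepsilon^2t^2$. Since $\check\chi$ is a Schwartz function, the last integral equals

$$
\chi(\omega)-i\varepsilon\chi'(\omega)+O(\varepsilon^2)=1+O(\varepsilon^2).
$$

On $H_0^1$ we have $P(z)=(P-z^2)\Delta_\Omega$. Self-adjointness of $P$ gives $\|P(z)^{-1}\|_{H^{-1}\to H^1_0}\le(2\omega\varepsilon)^{-1}$. Therefore

$$
\|P(z)^{-1}f-Y\|_{H^1_0}\le C\varepsilon.
$$

By Proposition 6(c), $Y-u_\omega=\int m(t)U(t)\,dt$, where

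$$
m(t)=e^{-i\omega t}\big(\mathbf 1_{t>-1/\varepsilon}\,e^{-\varepsilon t}-1\big),\qquad|m(t)|\le C\min(1,\varepsilon|t|).
$$

So (4) gives $\|Y-u_\omega\|_{H^s}\le C\varepsilon^\beta$. This proves the convergence statement for the upper sign, with $u^+(\omega)=u_\omega$. For the lower sign, apply this to $\bar f$ and take complex conjugates, which exchanges $\Lambda^+$ and $\Lambda^-$. Applying $\Delta$ gives the statements about $(P-\omega^2\pm i0)^{-1}f$.

Finally,

$$
\big\langle(P-z^2)^{-1}f,f\big\rangle_{H^{-1}}=-\int_\Omega\big(P(z)^{-1}f\big)\bar f\,dx
$$

is bounded for $z^2$ near $\lambda^2$ in the lower half-plane. By Stone's formula, the spectral measure of $f$ has a bounded density near $\lambda^2$. This holds for every $\lambda\in\mathcal J$. So the spectral projection of $P$ onto any Lebesgue null Borel subset of $\{\omega^2:\omega\in\mathcal J\}$ annihilates $C^\infty(\overline\Omega)$. That space is dense in $H^{-1}(\Omega)$, so the projection is zero. ∎

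## References

Section and lemma numbers for [DWZ] refer to the arXiv version.

[BG] X. Buff and N. Goncharuk, *Complex rotation numbers*, J. Mod. Dyn. 9 (2015), 169–190.

[CL] Y. Colin de Verdière and Z. Li, *Internal waves in 2D domains with ergodic classical dynamics*, Probab. Math. Phys. 5 (2024), 735–751.

[CS] Y. Colin de Verdière and L. Saint-Raymond, *Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0*, Comm. Pure Appl. Math. 73 (2020), 421–462.

[DWZ] S. Dyatlov, J. Wang and M. Zworski, *Mathematics of internal waves in a two-dimensional aquarium*, Anal. PDE 18 (2025), 1–92; arXiv:2112.10191.

[DZ] S. Dyatlov and M. Zworski, *Microlocal analysis of forced waves*, Pure Appl. Anal. 1 (2019), 359–384.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[J] F. John, *The Dirichlet problem for a hyperbolic equation*, Amer. J. Math. 63 (1941), 141–154.

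[JW] M. Jézéquel and J. Wang, *Stationary internal waves in a two-dimensional aquarium at low viscosity*, arXiv:2601.07391.

[L] G. S. Litvinchuk, *Solvability Theory of Boundary Value Problems and Singular Integral Equations with Shift*, Kluwer, 2000.

[LWW] Z. Li, J. Wang and J. Wunsch, *Internal waves in a 2D subcritical channel*, arXiv:2411.14587.

[S] S. Sternberg, *Local $C^n$ transformations of the real line*, Duke Math. J. 24 (1957), 97–102.

[T] S. D. Troitskaya, *Behavior as $t\to\infty$ of solutions of a problem in mathematical physics*, arXiv:1603.09470.

[W] H. Whitney, *Differentiable even functions*, Duke Math. J. 10 (1943), 159–160.
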